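\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{An Analogue of Fleischner's Theorem\\ for Higher Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Fleischner's theorem says that the square of a 2-connected graph has a 2-connected 2-regular spanning subgraph. It is shown that the square of a 3-connected graph of even order has a 3-connected cubic spanning subgraph; for odd order, one vertex of degree 4 suffices. This is best possible. It is also shown that for every $k\geq 2$ the square of a $k$-connected graph has a $k$-connected spanning subgraph of maximum degree at most $k+1$.

 {\bfseries Keywords}: square of graphs, connectivity, regular factors, splitting off

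 {\bfseries 2010 Mathematics Subject Classification:} 05C40, 05C45, 05C70
\end{abstract}

\section{Introduction}
Terminology not explained here can be found in \cite{Bon}. Graphs are finite and simple; parallel edges are allowed only where we speak of multigraphs. In the \emph{square} $G^2$ of a graph $G$, two vertices are adjacent if their distance in $G$ is 1 or 2.

Fleischner, \cite{Fle}, proved that $G^2$ is hamiltonian whenever $G$ is 2-connected. Much of the later work keeps this hypothesis and asks how many edges of $G$ can be forced into a hamiltonian cycle or path. For paths see \cite{FleChia}. For cycles, Ekstein and Fleischner, \cite{EkFle}, showed that distinct edges of $G$ can be demanded at any four vertices, but not at any five, and they derived the consequences for graphs with cutvertices in \cite{EkFle2}. Since that line of strengthening has reached its limit, we ask what the theorem becomes when the connectivity of $G$ is larger.

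A hamiltonian cycle is a 2-connected spanning subgraph with as few edges as the degrees permit. This suggests the following definition.

\begin{definition}
 A graph $G$ of order $n$ has the $\mathcal{R}_k$ property if $G^2$ has a $k$-connected spanning subgraph with $\lceil kn/2\rceil$ edges.
\end{definition}

No $k$-connected graph of order $n$ has fewer edges, and if $kn$ is even, then the subgraph is $k$-regular. Fleischner's theorem states precisely that 2-connected graphs have the $\mathcal{R}_2$ property. Our main result is the corresponding statement for $k=3$.

\begin{theorem}
 \label{main}
 Every 3-connected graph $G$ has the $\mathcal{R}_3$ property. In particular, if $G$ has even order, then $G^2$ has a 3-connected cubic spanning subgraph.
\end{theorem}

For arbitrary $k$ we come within one of the smallest conceivable maximum degree.

\begin{theorem}
 \label{general}
 Let $k\geq 2$ and let $G$ be $k$-connected. Then $G^2$ has a $k$-connected spanning subgraph of maximum degree at most $k+1$. On the other hand, for every $\Delta$ there is a $k$-connected graph whose square has no $(k+1)$-connected spanning subgraph of maximum degree at most $\Delta$.
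\end{theorem}

The second assertion, for $k=2$, shows that 2-connectedness does not suffice in Theorem \ref{main}. The bound $k+1$ cannot be lowered if $k$ and the order of $G$ are odd. The graphs $K_{k,t}$ with $t$ large show that $G^2$ cannot be replaced by $G$, whatever degree bound is allowed.

The square of a $k$-connected graph is $k$-tough, \cite{Chv}, and hence it has a $k$-factor if $kn$ is even, \cite{Eno}; but this argument says nothing about the connectivity of the factor. Regular factors in higher powers of connected graphs were studied in \cite{Neb}. The work closest to Theorem \ref{general} is that of Bienstock, Brickell and Monma, \cite{BBM}, continued by Chan, Fung, Lau and Yung, \cite{Chan}. They lower the degrees of a $k$-connected graph by splitting off pairs of edges, at one vertex or at two vertices simultaneously, and we use both of their operations. In their setting an edge may be split again and again, so that the ends of a resulting edge can be far apart in $G$. To stay inside $G^2$ we must split every edge at most once, which is also the concern in Georgakopoulos's proof of Fleischner's theorem, \cite{Geo}.

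Fleischner's theorem yields the 2-approximation for the bottleneck travelling salesman problem, \cite{Par}. Our results extend this to higher connectivity.

\begin{corollary}
 \label{bottleneck}
 Let $V$ be a finite metric space, let $k\geq 2$, and suppose that some $k$-connected graph on $V$ has all edges of length at most $\beta$. Then one can find in polynomial time a $k$-connected graph on $V$ of maximum degree at most $k+1$ with all edges of length at most $2\beta$. If $k=3$ and $|V|$ is even, this graph can be chosen cubic.
\end{corollary}

\section{Preliminaries}
We quote three results, and then prove two lemmas on spanning subgraphs of 3-connected graphs.

\begin{theorem}\emph{\textbf{\cite{Mad1}}}
 \label{madercycle}
 Every cycle of a minimally $k$-connected graph contains a vertex of degree $k$.
\end{theorem}

\begin{theorem}\emph{\textbf{\cite{Mad2}, \cite{Fra}}}
 \label{madersplit}
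 Let $s$ be a vertex of even degree in a loopless 2-edge-connected multigraph. The edges at $s$ can be divided into pairs so that deleting $s$ and adding an edge $xy$ for each pair $sx,sy$ preserves the maximum number of edge-disjoint paths between any two remaining vertices.
\end{theorem}

\begin{theorem}\emph{\textbf{\cite{Tut}, \cite{Bar}}}
 \label{operations}
 The following operations preserve 3-connectedness:
 \begin{itemize}
  \item[1)] replacing a vertex by two adjacent vertices and distributing its edges between them, at least two to each;
  \item[2)] subdividing an edge $xy$ and joining the new vertex to a vertex other than $x$ and $y$.
 \end{itemize}
\end{theorem}

A \emph{branch vertex} is a vertex of degree at least 3.

\begin{definition}
 A \emph{frame} is a connected graph of minimum degree at least 2 which has a branch vertex, and in which any two branch vertices are joined by three edge-disjoint paths.
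\end{definition}

The edge set of a frame decomposes into \emph{threads} $au_1\dots u_jb$, where the \emph{ends} $a,b$ are branch vertices (possibly $a=b$) and the \emph{inner} vertices $u_1,\dots,u_j$ have degree 2. We call $j\geq 0$ the \emph{order} of the thread.

The first lemma rests on the removable edges of Barnette and Gr\"unbaum, \cite{Bar}. Their distribution on cycles was studied in \cite{Hol}; we need a different statement and prove it directly. For a set $P$ of edges, a \emph{$P$-cycle} is a cycle with all its edges in $P$.

\begin{lemma}
 \label{frame}
 Let $K$ be a 3-connected graph and $P\subseteq E(K)$. There is a set $D\subseteq P$ such that $K-D$ is a frame in which every $P$-cycle contains a vertex of degree 2.
\end{lemma}

\begin{proof}
 We use induction on $|P|$; for $P=\emptyset$ take $D=\emptyset$. An edge of $P$ which lies on no $P$-cycle can be dropped from $P$. So we assume that $P\neq\emptyset$ and that no vertex is incident with exactly one edge of $P$.

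 Suppose that a vertex $z$ of degree at least 4 is incident with two edges outside $P$. Replace $z$ by adjacent vertices $z',z''$, giving these two edges to $z''$ and all others to $z'$, and leave $P$ unchanged. The new graph is 3-connected by Theorem \ref{operations}. A set $D$ which works for it also works for $K$: contracting $z'z''$ preserves the frame property, and a vertex of degree 2 on a $P$-cycle is neither $z'$ nor $z''$. The operation decreases $\sum_v(d(v)-3)$. Hence we may assume that
 \begin{equation}
  \label{star}
  \mbox{every vertex of degree at least 4 has at most one edge outside $P$.}
 \end{equation}
 If $K=K_4$, let $D$ consist of one edge of $P$. From now on $|V(K)|\geq 5$.

 Call an edge $e$ \emph{removable} if $K-e$ is a subdivision of a 3-connected graph $K^\circ$. Suppose that some $e\in P$ is removable. Apply the induction hypothesis to $K^\circ$ and to the set of those edges of $P-e$ which have no end of degree 2 in $K-e$. Adding $e$ to the resulting set gives a set $D$ as required. We therefore assume that no edge of $P$ is removable, and derive a contradiction.

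 A \emph{wide cut} of an edge $xy$ is a partition $(X,S,Y)$ of $V(K)$ such that $|S|=2$, $|X|,|Y|\geq 2$, $x\in X$, $y\in Y$, and $xy$ is the only edge between $X$ and $Y$. Here $x$ has a neighbour in $X$, because $S$ does not separate $K$.

 \medskip
 \noindent
 \emph{Claim 1. If $e$ is not removable, then $e$ has a wide cut, or an end of $e$ has degree 3 and its two other neighbours are adjacent.}

 Suppose that the second alternative fails, and suppress the vertices of degree 2 in $K-e$. No new edge is parallel to an old one. Two new edges are not parallel either, since their ends would separate $K$. Thus we obtain a 2-connected graph of minimum degree at least 3, which by assumption has a separating pair $S$. This pair divides $K-e$ into two sides, each containing a branch vertex of $K-e$ and hence at least two vertices. As $K$ is 3-connected, $e$ joins the two sides, and we have a wide cut.

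 \medskip
 \noindent
 \emph{Claim 2. If $xyz$ is a triangle and $d(z)=3$, then $xy$ is removable.}

 Let $t$ be the third neighbour of $z$. If the second alternative of Claim 1 holds for $xy$, say at $x$, then $N(x)=\{y,z,t\}$ and $\{y,t\}$ separates $\{x,z\}$ from the remaining vertices. If $(X,S,Y)$ is a wide cut of $xy$, then $S=\{z,s\}$ for some $s$, and by symmetry $t\notin Y$. Then $\{y,s\}$ separates $Y-y$ from $x$. Both are impossible.

 \medskip
 We shall twice compare wide cuts $(X,S,Y)$ and $(X',S',Y')$ of two distinct edges $xs$ and $xt$, where $x\in X\cap X'$, $s\in Y$ and $t\in Y'$. Note that $s\notin Y'$ and $t\notin Y$. Put
 \begin{align*}
  A&=(X\cap S')\cup(S\cap S')\cup(S\cap X'),\\
  B&=(Y\cap S')\cup(S\cap S')\cup(S\cap Y'),\\
  C&=(Y\cap S')\cup(S\cap S')\cup(S\cap X').
 \end{align*}
 Then $|A|+|B|=4$. The neighbours of the set $(X\cap X')-x$ lie in $A\cup\{x\}$, and those of $Y\cap Y'$ lie in $B$. By 3-connectedness,
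 \begin{equation}
  \label{corners}
  X\cap X'=\{x\}\ \mbox{ if } |A|\leq 1,\qquad Y\cap Y'=\emptyset\ \mbox{ if } |A|\geq 2.
 \end{equation}
 The neighbours of $Y\cap X'$ lie in $C\cup\{x\}$, and even in $C$ if $s\notin X'$.

 \medskip
 \noindent
 \emph{Claim 3. No end of an edge of $P$ has degree 3 and lies in a triangle.}

 Suppose that $x$ is such a vertex, with $N(x)=\{s,t,y\}$ and $st\in E(K)$. Two of its edges belong to $P$, so we may assume $xs\in P$. By Claim 2, $st\notin P$ and $d(t)\geq 4$. By (\ref{star}), $xt\in P$, and then $d(s)\geq 4$ by Claim 2. An edge $ty$ or $sy$ would lie outside $P$ by Claim 2, so by (\ref{star}) there is no such edge. Claim 1 now gives wide cuts of $xs$ and $xt$, which we denote as above.

 The triangle forces $s\in Y\cap S'$ and $t\in S\cap Y'$. Since $x$ has neighbours in $X$ and in $X'$, we have $y\in X\cap X'$. By (\ref{corners}), $|A|\geq 2$ and $Y\cap Y'=\emptyset$. Hence $B=\{s,t\}$, which gives $Y\cap S'=\{s\}$, $S\cap S'=\emptyset$ and $|C|=2$. As $s\notin X'$, it follows that $Y\cap X'=\emptyset$. Thus $Y=\{s\}$, a contradiction.

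 \medskip
 By Claims 1 and 3, every edge of $P$ has a wide cut. Choose $xs\in P$ and a wide cut $(X,S,Y)$ of it, with $x\in X$, so that $|X|$ is as small as possible. Let $xt$ be another edge of $P$, with a wide cut $(X',S',Y')$ as above.

 \medskip
 \noindent
 \emph{Case 1.} $|A|\geq 2$. Then $Y\cap Y'=\emptyset$. Since $|A|=|X\cap S'|+2-|S\cap Y'|$, we also have $|S\cap Y'|\leq|X\cap S'|$. Therefore
 $$|Y'|\leq|X\cap Y'|+|X\cap S'|<|X|,$$
 contrary to the choice of $X$.

 \medskip
 \noindent
 \emph{Case 2.} $|A|\leq 1$. Then $X\cap X'=\{x\}$, so $A=\{w\}$ and $N(x)=\{s,t,w\}$ for some $w$. If $w\in X\cap S'$, then the neighbour of $x$ in $X'$ is $s$, and $|C|\leq 1$. Hence $Y\cap X'$ is nonempty and is separated from $t$ by at most two vertices, which is impossible. Symmetrically $w\notin S\cap X'$.

 So $w\in S\cap S'$, and $t$ is the only neighbour of $x$ in $X$. By the minimality of $X$, the partition $(X-x,S,Y\cup\{x\})$ is not a wide cut of $tx$. Thus $X=\{x,t\}$, and $t$ is adjacent to both vertices of $S$. Now $xtw$ is a triangle, contrary to Claim 3.
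\end{proof}

\begin{lemma}
 \label{anchor}
 Every 3-connected graph $G$ has a spanning frame $F$, with set of branch vertices $W$, such that
 \begin{itemize}
  \item[1)] $F[W]$ is a forest; and
  \item[2)] for every thread $au_1\dots u_jb$ with $j\geq 3$ there is an edge $u_pc$ of $G$, $2\leq p\leq j-1$, such that $c$ is the inner vertex of a thread of order 1 whose ends lie in the same component of $F[W]$.
 \end{itemize}
\end{lemma}

\begin{proof}
 Lemma \ref{frame} with $K=G$ and $P=E(G)$ gives a spanning frame satisfying 1). Let $F$ be an edge-maximal one, and consider a thread as in 2). Since $G-\{u_1,u_j\}$ is connected, some $u_p$ with $2\leq p\leq j-1$ has a neighbour $c\notin\{u_1,\dots,u_j\}$ in $G$.

 We check that $F'=F+u_pc$ is a frame. Otherwise some edge cut with at most two edges separates two branch vertices of $F'$. One of its sides, say $Z$, avoids $W$ and contains $u_p$ or $c$. Every thread of $F$ meeting $Z$ has at least two edges in the cut, so $Z$ meets only one thread. But then $u_pc$ is a third edge of the cut.

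 By maximality, the branch vertices of $F'$ induce a subgraph containing a cycle. This cycle avoids $u_p$, because $c$ is the only branch vertex adjacent to $u_p$. Hence $c\notin W$, and the cycle consists of $c$ and a path in $F[W]$ between the two neighbours of $c$ in $F$. This proves 2).
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
 Let $G$ be 3-connected of order $n$. We construct a bipartite multigraph $M$. Its vertices on one side, the \emph{points}, are vertices of $G$. Those on the other side, the \emph{hubs}, are copies $\hat v$ of vertices $v$ of $G$; hubs that receive no edge are discarded. A point $u$ will be joined to $\hat v$ only if $u=v$ or $uv\in E(G)$, so that two points with a common hub are adjacent in $G^2$. We shall arrange that
 \begin{itemize}
  \item[(A)] every point has degree 3 and every hub has even degree;
  \item[(B)] $M$ is 2-edge-connected, and any two points are joined by three edge-disjoint paths.
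 \end{itemize}
 Theorem \ref{madersplit} will then eliminate the hubs.

 Take $F$ and $W$ as in Lemma \ref{anchor}. The threads of $F$ are the edges of a connected multigraph on $W$. In it choose a spanning tree containing all threads of order 0, which is possible by Lemma \ref{anchor}, 1). Root this tree at a vertex $r$, and call its edges \emph{tree threads}. In a tree thread $au_1\dots u_jb$ we always let $a$ be the parent of $b$. The thread through a vertex $c$ as in Lemma \ref{anchor}, 2), is not a tree thread, since its ends are already connected by threads of order 0.

 The hubs $\hat v$ with $v\in W$ are called \emph{main hubs}. The points are all vertices of $G$ if $n$ is even, and all except $r$ if $n$ is odd. In both cases their number is even and at least 4.

 \medskip
 \noindent
 \emph{Step 1. The pieces.}
 We assemble $M$ from pieces of three kinds. A piece has two \emph{terminals} $\hat a,\hat b$, which are main hubs and may coincide. It has a \emph{body}, consisting of its points and its \emph{inner hubs}. The edges of the piece are the edges at its points. Every point has two \emph{fixed} edges and a \emph{third} edge.

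 A \emph{single} has one point $u$ and no inner hub. The fixed edges join $u$ to $\hat a$ and $\hat b$. The third edge goes to $\hat a$ or to $\hat b$, with one exception described below.

 A \emph{pair} has two points $u_1,u_2$ and the inner hub $\hat u_1$. The fixed edges form the path $\hat a\,u_1\hat u_1u_2\,\hat b$, and the third edges are $u_1\hat a$ and $u_2\hat b$.

 A \emph{ladder} has points $w_1,\dots,w_m$, $m\geq 3$, and inner hubs $h_i=\hat w_i$ for $2\leq i\leq m-1$. Put $h_1=\hat a$ and $h_m=\hat b$. The fixed edges join
 \begin{itemize}
  \item $w_1$ to $h_1$ and $h_2$, and $w_m$ to $h_{m-1}$ and $h_m$;
  \item $w_i$ to $h_{\max(i-1,2)}$ and $h_{\min(i+1,m-1)}$, for $2\leq i\leq m-1$.
 \end{itemize}
 A ladder also comes with an index $p$, $2\leq p\leq m-1$, and a hub outside its body, called its \emph{support}. The third edge of $w_p$ goes to the support. The third edge of $w_i$ goes to $h_i$ or $h_{i+1}$ if $i<p$, and to $h_{i-1}$ or $h_i$ if $i>p$.

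 Choosing these $m-1$ third edges amounts to orienting the $m-1$ edges of an auxiliary path $h_1h_2\dots h_m$, each towards the hub chosen. Hence exactly two choices give all inner hubs even degree, and each is the reverse of the other. Call such a choice \emph{bad} if $3\leq p\leq m-2$ and the third edges of both $w_{p-1}$ and $w_{p+1}$ go to $h_p$. At most one of the two choices is bad.

 To each thread $au_1\dots u_jb$ we assign a piece with terminals $\hat a,\hat b$ as follows.
 \begin{center}
 \begin{tabular}{l|l|l}
  order & tree thread & other thread\\ \hline
  $j=0$ & single on $b$ & (does not occur)\\
  $j=1$ & single on $u_1$ & single on $u_1$\\
  $j=2$ & ladder on $u_1,u_2,b$ & pair on $u_1,u_2$\\
  $j\geq 3$ & ladder on $u_1,\dots,u_j,b$ & ladder on $u_1,\dots,u_j$
 \end{tabular}
 \end{center}
 For the ladder of a tree thread we take $p=j=m-1$ and the support $\hat b$. For any other ladder we take $p$ and $c$ from Lemma \ref{anchor}, 2), and the support $\hat c$; such a hub $\hat c$ is called an \emph{anchor}. Every point $v\in W$ which has not been used so far forms a single with both terminals equal to $\hat v$.

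 Every point now belongs to exactly one piece, and the bodies are disjoint. An anchor belongs to no body. All edges obey the adjacency rule stated at the beginning.

 \medskip
 \noindent
 \emph{Step 2. Proof of (A).}
 If an anchor $\hat c$ supports an odd number of ladders, we send the third edge of the point $c$ to $\hat c$; this is the exception mentioned above. Thus every anchor has even degree, and its edges belong to different pieces. In all other singles not belonging to tree threads we choose the third edge arbitrarily. In every ladder not belonging to a tree thread we take a choice which makes the inner hubs even and is not bad.

 The piece of a tree thread has two choices which make all its inner hubs even. Neither is bad, because $p=m-1$ in the case of a ladder. Passing from one to the other changes the parity of the degree at both terminals and nowhere else. Working from the leaves of the tree towards the root, we can therefore make every main hub other than $\hat r$ even. The number of edges of $M$ is three times the number of points and hence even. So $\hat r$ is even too.

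 \medskip
 \noindent
 \emph{Step 3. Proof of (B).}
 The fixed edges of a single or a pair form a path between the terminals. In a ladder, the fixed edges at $w_2,\dots,w_{m-1}$ form a cycle $C$ through $w_2,\dots,w_{m-1}$ and all inner hubs. Indeed, the two walks $h_2w_3h_4w_5\dots$ and $h_2w_2h_3w_4\dots$ meet again in $h_{m-1}$; for $m=3$ the cycle is a double edge. The other fixed edges form the paths $h_1w_1h_2$ and $h_{m-1}w_mh_m$. Thus in every piece
 \begin{itemize}
  \item[(i)] the terminals are connected through the body, and
  \item[(ii)] at least two fixed edges leave any nonempty subset of the body.
 \end{itemize}
 We claim that moreover
 \begin{itemize}
  \item[(iii)] at least three edges leave any subset $Z$ of the body which contains a point.
 \end{itemize}
 For singles and pairs this is clear. Suppose that it fails for a ladder. By (ii), exactly two edges leave $Z$, and both are fixed. If $Z$ avoids $C$, then $Z\subseteq\{w_1,w_m\}$ and at least three edges leave it. If $Z$ contains all vertices of $C$, then the third edge of $w_p$ leaves it. Hence both edges leaving $Z$ lie on $C$. Since $h_1,h_m\notin Z$, it follows that $w_1,h_2,h_{m-1},w_m\notin Z$. So $Z$ is the vertex set of a path in $C-\{h_2,h_{m-1}\}$. On such a path the indices of the points have one parity, and the indices of the hubs have the other.

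 Let $w_i\in Z$. Its third edge stays in $Z$, so $i\neq p$ and this edge does not go to $h_i$. By symmetry assume $i<p$. Then the edge goes to $h_{i+1}\in Z$, and $3\leq i+1\leq m-2$. This hub has two fixed edges and even degree, so it receives another third edge. If $i+1<p$, that edge comes from $w_{i+1}\notin Z$ and leaves $Z$. If $i+1=p$, it comes from $w_{p+1}$, and our choice is bad. Either is a contradiction, which proves (iii).

 Now consider a partition of $V(M)$ into two nonempty sides joined by at most two edges. As $F$ is a frame, (i) shows that all main hubs lie on the same side. Let $Z$ be the other side. If $Z$ consists of anchors, at least two edges leave it. Otherwise, since fixed edges do not end in anchors, (ii) shows that exactly two edges leave $Z$ and that $Z$ meets exactly one body. In particular, $M$ is 2-edge-connected.

 Suppose that $Z$ contains a point. An anchor in $Z$ has at most one edge into $Z$ and at least one edge leaving $Z$. So we may remove all anchors from $Z$ without increasing the number of edges leaving it, and this contradicts (iii). Hence all points lie on the same side, and (B) follows.

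 \medskip
 \noindent
 \emph{Step 4. Elimination of the hubs.}
 Apply Theorem \ref{madersplit} to the hubs one after another. Property (B) persists, and no loop arises at a point, since a point has degree 3. We end with a 3-edge-connected cubic multigraph $H$ on the set of points. It has at least four vertices, so it has no parallel edges, and being cubic it is 3-connected. Each edge of $H$ joins two points which had a common hub. Thus $H\subseteq G^2$.

 If $n$ is even, we are done. If $n$ is odd, the elimination of $\hat r$ has produced an edge $xy$ of $H$ with $x,y\in N_G(r)$. Subdivide $xy$ by $r$, and join $r$ to a third vertex of $N_G(r)$. By Theorem \ref{operations} this gives a 3-connected spanning subgraph of $G^2$, and it has $(3n+1)/2$ edges.
\end{proof}

\section{Proof of Theorem \ref{general}}

\begin{proof}
 We consider $k$-connected spanning subgraphs $H$ of $G^2$ in which some edges of $E(H)\cap E(G)$ are \emph{assigned} to one of their two ends. Call $H$ \emph{admissible} if every vertex of degree at least $k+2$ has all but at most one of its edges assigned to it.

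 An admissible graph exists. Indeed, in a minimally $k$-connected spanning subgraph of $G$, the vertices of degree at least $k+2$ induce a forest by Theorem \ref{madercycle}. Root its components and assign each edge of the forest to the parent. Assign every edge with exactly one end in the forest to that end.

 Choose an admissible $H$ for which $\sigma(H)=\sum_xd_H(x)^2$ is as small as possible. Deleting an edge preserves the condition on the assignment, so $H$ is minimally $k$-connected. In the modifications below, new edges are left unassigned. A vertex which exchanges an edge not assigned to it for a new edge still satisfies the condition.

 Suppose that $d_H(v)\geq k+2$. Put $N=N_H(v)$, and let $U\subset N$ be a set of $k+1$ vertices whose edges to $v$ are assigned to $v$. Any two vertices of $U$ are adjacent in $G^2$.

 For $X\subseteq V(H-v)$, let $\Gamma(X)$ be the set of vertices of $H-v$ outside $X$ which have a neighbour in $X$. Since $H$ is $k$-connected and $|N|\geq k+2$, every nonempty $X$ satisfies
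 \begin{equation}
  \label{lower}
  |\Gamma(X)|\geq k-1\ \mbox{ if }|X\cap N|\leq 3,\qquad |\Gamma(X)|\geq k\ \mbox{ if }X\cap N=\emptyset.
 \end{equation}
 We also have the usual inequality
 \begin{equation}
  \label{submod}
  |\Gamma(X\cap Y)|+|\Gamma(X\cup Y)|\leq|\Gamma(X)|+|\Gamma(Y)|,
 \end{equation}
 in which every vertex contributes at least as much to the right side as to the left.

 Call a nonempty set $X$ \emph{tight} if $|\Gamma(X)|=k-1$ and $|X\cap N|\leq 2$. By (\ref{lower}), a tight set meets $N$. If two tight sets intersect and their union contains at most three vertices of $N$, then both terms on the left of (\ref{submod}) equal $k-1$. In particular their intersection is tight.

 Let $u\in U$. Some set $R$ of at most $k-1$ vertices separates $H-vu$. For any such $R$, the graph $H-vu-R$ has exactly two components, containing $u$ and $v$ respectively. The component $X$ of $u$ is tight, with $\Gamma(X)=R$ and $X\cap N=\{u\}$. By the preceding paragraph there is a largest tight set $X_u$ with $X_u\cap N=\{u\}$, and $X_u$ is disjoint from every tight set not containing $u$. In particular the sets $X_u$, $u\in U$, are pairwise disjoint. Each induces a connected graph, because by (\ref{lower}) each of its components meets $N$.

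 Call distinct $u,w\in U$ \emph{partners} if no edge joins $X_u$ to $X_w$. Every $u\in U$ has a partner, since $\Gamma(X_u)$ meets at most $k-1$ of the $k$ other sets.

 \medskip
 \noindent
 \emph{Claim 1. Every $w\in U$ has degree at least $k+1$.}

 Suppose that $d_H(w)=k$, and let $u$ be a partner of $w$. If $R$ and $X$ are as above, then $X\cup R\subseteq X_u\cup\Gamma(X_u)$, so $w\notin X\cup R$. Hence $uw$ joins the two components of $H-vu-R$. It follows that $H-vu+uw$ is $k$-connected. It is admissible, as $w$ has degree only $k+1$ in it, and it has smaller $\sigma$, a contradiction.

 \medskip
 \noindent
 \emph{Claim 2. If $u,w$ are partners, then $X_u\cup X_w$ lies in a tight set $X_{uw}$.}

 By the choice of $H$, the graph $H'=H-vu-vw+uw$ is not $k$-connected. Let $R$ separate it, with $|R|\leq k-1$. Since $H-R$ is connected, $v\notin R$. Let $X$ be a component of $H'-R$ not containing $v$. Then $X\cap N\subseteq\{u,w\}$, so $X$ is tight and $\Gamma(X)=R$. Say $u\in X$. If $w\notin X$, then $X\subseteq X_u$ and $w\in R\subseteq X_u\cup\Gamma(X_u)$, which is impossible for a partner of $u$. Hence $u,w\in X$, and $X\cup X_u\cup X_w$ is tight.

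 \medskip
 \noindent
 \emph{Claim 3. If $w,y$ are distinct partners of $u$, then $w,y$ are partners and $\Gamma(X_w)=\Gamma(X_y)$.}

 Put $A=X_{uw}$ and $B=X_{uy}$. Equality holds in (\ref{submod}) for $A$ and $B$, and $A\cap B=X_u$ by the maximality of $X_u$. A vertex of $X_w$ with a neighbour in $X_y$ would lie in $\Gamma(B)$, but neither in $\Gamma(A\cup B)$ nor in $\Gamma(X_u)$. It would make (\ref{submod}) strict. So $w,y$ are partners.

 Put $C=X_{wy}$. As before, $A\cap C=X_w$ and $B\cap C=X_y$. Apply (\ref{submod}) to $A\cup B$ and $C$. Their union contains only three vertices of $N$, so (\ref{lower}) gives $|\Gamma(X_w\cup X_y)|\leq k-1$. Since $\Gamma(X_w\cup X_y)=\Gamma(X_w)\cup\Gamma(X_y)$, the claim follows.

 \medskip
 By Claim 3, $U$ splits into \emph{classes} of size at least 2 such that two vertices are partners if and only if they lie in the same class. For a class $Q$ put $Z_Q=X_{uw}$ if $Q=\{u,w\}$, and $Z_Q=\bigcup_{u\in Q}X_u$ if $|Q|\geq 3$. In both cases $|\Gamma(Z_Q)|=k-1$. For each $y\in U-Q$, the set $X_y$ is disjoint from $Z_Q$ and meets $\Gamma(Z_Q)$.

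 \medskip
 \noindent
 \emph{Claim 4. There is only one class.}

 Suppose that there are $q\geq 2$ classes. The set $\Gamma(Z_Q)$ meets all $k+1-|Q|$ sets $X_y$ with $y\notin Q$, so it meets at most $|Q|-2$ of them more than once. As $\sum_Q(|Q|-2)<|U|$, there is a vertex $u\in U$ such that, for every class $Q$ not containing $u$, the set $\Gamma(Z_Q)\cap X_u$ consists of a single vertex $z_Q$.

 Let $L$ be the set of these vertices $z_Q$, and let $O=\Gamma(X_u)-\bigcup_{y\in U}X_y$. Then $|L|\leq q-1$. Since $\Gamma(X_u)$ meets at least $2(q-1)$ of the sets $X_y$, we have $|O|\leq k-1-2(q-1)$. Now $\Gamma(X_u-L)\subseteq L\cup O$ and $|L\cup O|<k-1$. By (\ref{lower}), $X_u=L$.

 Whenever $z_Q\neq u$ and $y\in Q$, the set $X_y$ contains a vertex of $\Gamma(X_u)$, and this vertex is not adjacent to $u$. So $u$ is nonadjacent to at least $|L|-1$ vertices of $\Gamma(X_u)$. Counting its neighbours in $X_u$, in $\Gamma(X_u)$, and $v$, we get
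 $$d_H(u)\leq(|L|-1)+\bigl(k-1-(|L|-1)\bigr)+1=k,$$
 contrary to Claim 1.

 \medskip
 By Claims 3 and 4, all $\Gamma(X_u)$ are equal to one set $S$. Put $T=S\cup\{v\}$, so that $|T|=k$. The $k+1$ sets $X_u$ are components of $H-T$, and every vertex of $T$ has a neighbour in every component of $H-T$. We choose $s\in S$ according to two cases.

 \medskip
 \noindent
 \emph{Case 1.} $H-T$ has a further component $X_0$. Let $s\in S$ be arbitrary.

 \noindent
 \emph{Case 2.} $H-T$ has no further component. Then $N-U\subseteq S$; let $s\in N-U$.

 \medskip
 In both cases $d_H(s)\geq k+2$. Hence we can denote three of the sets $X_u$ by $X_1,X_2,X_3$ so that there are edges $sx_2$ and $sx_3$ assigned to $s$, with $x_i\in X_i$. Let $u_i$ be the vertex of $U$ in $X_i$, and put
 $$H^*=H-\{vu_1,vu_2,sx_2,sx_3\}+\{u_1u_2,x_2x_3\}.$$
 Then $H^*\subseteq G^2$, the condition on the assignment holds, and $\sigma(H^*)<\sigma(H)$. We obtain a contradiction by showing that $H^*$ is $k$-connected.

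 First, any two vertices of $T$ are joined in $H^*$ by $k$ internally disjoint paths. The sets $X_u$ other than $X_1,X_2,X_3$ provide $k-2$ of them. In Case 1, one more path runs through $X_0$ and one through the connected set $X_1\cup X_2\cup X_3$. In Case 2, the pair $v,s$ is joined by the edge $vs$ and by a path through $X_1\cup X_2\cup X_3$. Every other pair is joined by one path through $X_1$ and one through $X_3$; here $v$ reaches $X_1$ via $s$, and $s$ reaches $X_3$ via $v$.

 Let $|R|\leq k-1$. We have shown that $T-R$ lies in one component $J$ of $H^*-R$. Let $x\notin T\cup R$. In $H$ there are $k$ paths from $x$ to $T$, disjoint except for $x$, and apart from their last vertices they lie in the component of $H-T$ containing $x$. If $x\notin X_1\cup X_2\cup X_3$, they are paths of $H^*$. If $x\in X_1$, replace the edge $u_1v$ by a path from $u_1$ through $X_2$ and $X_3$ to $v$. If $x\in X_3$ and the edge $x_3s$ is used, replace it by a path from $x_3$ through $X_2$ and $X_1$ to $s$. In each of these cases one of the $k$ paths avoids $R$, so $x\in J$.

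 Finally, if $x\in X_2$, replace $u_2v$ by $u_2u_1$, and replace $x_2s$ by $x_2x_3$ if it is used. One of the resulting paths avoids $R$, and it ends in a vertex already known to lie in $J$. Thus $H^*-R$ is connected. This contradiction proves that $H$ has maximum degree at most $k+1$.

 \bigskip
 It remains to prove the second assertion. Take vertices $s_1,\dots,s_k$ and $t>k(\Delta+1)$ disjoint copies of the complete graph on $\{z,y_1,\dots,y_k\}$. In every copy join $y_i$ to $s_i$ for $i=1,\dots,k$. The resulting graph $G$ is $k$-connected: after the deletion of at most $k-1$ vertices, one copy is intact and every copy retains an edge $y_is_i$.

 In $G^2$, a vertex $z$ is adjacent only to $s_1,\dots,s_k$ and to the vertices $y_1,\dots,y_k$ of its own copy. A spanning subgraph of $G^2$ of maximum degree at most $\Delta$ has at most $k\Delta<t$ edges at $s_1,\dots,s_k$. So some vertex $z$ has degree at most $k$ in it, and the subgraph is not $(k+1)$-connected.
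\end{proof}

\begin{proof}[Proof of Corollary \ref{bottleneck}]
 Apply Theorem \ref{general} or Theorem \ref{main} to the graph of all pairs at distance at most $\beta$. The edges of its square have length at most $2\beta$.

 The proof of Theorem \ref{general} is a local search. Each step changes at most six edges and decreases $\sigma\leq|V|^3$, and $k$-connectedness can be tested in polynomial time. In Lemma \ref{frame} there are at most $|P|$ removals. Since $\sum_v(d(v)-3)$ never increases, there are at most $2|E(K)|$ vertex replacements in total. The frame of Lemma \ref{anchor} is obtained by adding edges greedily, $M$ is constructed explicitly, and the pairs in Theorem \ref{madersplit} can be found one at a time by flow computations.
\end{proof}

\section{Conclusion}
By Fleischner's theorem and Theorem \ref{main}, every $k$-connected graph has the $\mathcal{R}_k$ property for $k=2,3$. We conjecture that this holds for all $k\geq 2$, but we have not proved it for any $k\geq 4$. In that range Theorem \ref{general} gives the optimal connectivity, with all degrees equal to $k$ or $k+1$.

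For $k=3$ we could remove the vertices of degree $k+1$ because a 3-edge-connected cubic multigraph on at least four vertices is simple and 3-connected, so that Theorem \ref{madersplit} could finish the construction. For $k\geq 4$ edge-connectivity no longer controls connectivity, and this step needs a substitute. It would also be interesting to know at how many prescribed vertices the cubic subgraph of Theorem \ref{main} can be made to use edges of $G$, in the way that \cite{EkFle} settles this for hamiltonian cycles.

\begin{thebibliography}{99}

\bibitem{Bar} D.W. Barnette, B. Gr\"unbaum, On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs, in: The Many Facets of Graph Theory, Lecture Notes in Math. 110, Springer, 1969, 27--40.

\bibitem{BBM} D. Bienstock, E.F. Brickell, C.L. Monma, On the structure of minimum-weight $k$-connected spanning networks, SIAM J. Discrete Math. 3 (1990), 320--329.

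\bibitem{Bon} J.A. Bondy, U.S.R. Murty, Graph Theory, Graduate Texts in Mathematics 244, Springer, 2008.

\bibitem{Chan} Y.H. Chan, W.S. Fung, L.C. Lau, C.K. Yung, Degree bounded network design with metric costs, SIAM J. Comput. 40 (2011), 953--980.

\bibitem{Chv} V. Chv\'atal, Tough graphs and hamiltonian circuits, Discrete Math. 5 (1973), 215--228.

\bibitem{EkFle} J. Ekstein, H. Fleischner, A best possible result for the square of a 2-block to be hamiltonian, arXiv:1906.01723.

\bibitem{EkFle2} J. Ekstein, H. Fleischner, The most general structure of graphs with hamiltonian or hamiltonian connected square, arXiv:2203.12665.

\bibitem{Eno} H. Enomoto, B. Jackson, P. Katerinis, A. Saito, Toughness and the existence of $k$-factors, J. Graph Theory 9 (1985), 87--95.

\bibitem{Fle} H. Fleischner, The square of every two-connected graph is hamiltonian, J. Combin. Theory Ser. B 16 (1974), 29--34.

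\bibitem{FleChia} H. Fleischner, G.L. Chia, Revisiting the hamiltonian theme in the square of a block: the general case, arXiv:1805.04378.

\bibitem{Fra} A. Frank, On a theorem of Mader, Discrete Math. 101 (1992), 49--57.

\bibitem{Geo} A. Georgakopoulos, A short proof of Fleischner's theorem, Discrete Math. 309 (2009), 6632--6634.

\bibitem{Hol} D.A. Holton, B. Jackson, A. Saito, N.C. Wormald, Removable edges in 3-connected graphs, J. Graph Theory 14 (1990), 465--473.

\bibitem{Mad1} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, Arch. Math. 23 (1972), 219--224.

\bibitem{Mad2} W. Mader, A reduction method for edge-connectivity in graphs, Ann. Discrete Math. 3 (1978), 145--164.

\bibitem{Neb} L. Nebesk\'y, E. Wisztov\'a, Regular factors in powers of connected graphs, \v{C}asopis P\v{e}st. Mat. 106 (1981), 52--59.

\bibitem{Par} R.G. Parker, R.L. Rardin, Guaranteed performance heuristics for the bottleneck travelling salesman problem, Oper. Res. Lett. 2 (1984), 269--272.

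\bibitem{Tut} W.T. Tutte, A theory of 3-connected graphs, Indag. Math. 23 (1961), 441--455.

\end{thebibliography}

\end{document}
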